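\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,xcolor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\A}{\mathscr A}
\newcommand{\E}{\mathcal E}

\begin{document}
\title{Cumulants, Wedges, and Poset Associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $h$-polynomials of associahedra and permutohedra count binary plane trees and their decreasing labelings, and Defant showed that they are related as free and classical cumulants. Both polytopes are examples of Galashin's poset associahedra. We show that the $h$-polynomial of every poset associahedron is obtained by evaluating the generating function for decreasing binary plane trees at a cumulant that is additive when posets are glued at a point. We use this formula to disprove the conjecture of Nguyen and Sack that these $h$-polynomials are real-rooted. In fact, every finite pattern of log-concavity and log-convexity occurs among the entries $h_1,h_2,\ldots$, and the same is true for $f$-vectors and $\gamma$-vectors. We also prove a decomposition lemma for poset associahedra. With these tools, we establish $\gamma$-positivity for all posets glued together from series-parallel posets and cycles. This class contains our counterexamples, as well as posets whose associahedra are not flag.
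\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Counting binary plane trees by right edges produces the Narayana polynomials. Counting their decreasing labelings by the same statistic produces the Eulerian polynomials. Defant \cite{Defant} found a structural reason for this parallel: up to sign, these are the free cumulants and the classical cumulants of a single moment sequence. He proved the same statement for every \emph{troupe}, meaning a family of trees that is closed under his operations of insertion and decomposition, and he used it to study West's stack-sorting map.

These polynomials also have a geometric meaning, since they are the $h$-polynomials of associahedra and permutohedra. Galashin \cite{Galashin} placed both polytopes in one large family by constructing a simple polytope $\A(P)$, the \emph{poset associahedron}, for every finite connected poset $P$ with at least two elements. A chain gives an associahedron, and a claw (one element above an antichain) gives a permutohedron. He raised the problem of understanding the $h$-vectors and $\gamma$-vectors of these polytopes.

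Little is known in general. If the Hasse diagram of $P$ is a tree, then $\A(P)$ is the graph associahedron of a chordal graph, so it is $\gamma$-positive by a theorem of Postnikov, Reiner, and Williams \cite{PRW}. For an ordinal sum of two antichains, $\A(P)$ is dual to a barycentric subdivision, and $\gamma$-positivity follows from the theory of the $cd$-index \cite{Gal,StanleyCD}. Nguyen and Sack showed that the face numbers of $\A(P)$ depend only on the comparability graph of $P$ \cite{NSComp}. For a family that interpolates between chains and claws, they expressed the $h$-polynomial in terms of stack-sorting preimages, and they proved real-rootedness for part of that family \cite{NSStack}. They proposed the following.

\begin{conjecture}[Nguyen--Sack \cite{NSFPSAC}]\label{Conj}
For every connected poset $P$, the $h$-polynomial of $\A(P)$ has only real roots.
\end{conjecture}

This would imply that the $h$-vector is log-concave and that the $\gamma$-vector is nonnegative. Our first result shows that the former consequence fails as badly as it can. A \dfn{cactus} is a connected graph in which each edge lies on at most one cycle.

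\begin{theorem}\label{ThmMain}
Let $N\geq 2$, let $J\subseteq\{2,\ldots,N\}$, and let $M>1$. There is a poset $P$ whose Hasse diagram is a cactus such that the $h$-vector of $\A(P)$ satisfies
\[h_{j-1}h_{j+1}>Mh_j^2\quad\text{for }j\in J,\qquad Mh_{j-1}h_{j+1}<h_j^2\quad\text{for }j\in\{2,\ldots,N\}\setminus J.\]
One can choose $P$ so that its $\gamma$-vector and its $f$-vector (indexed by codimension) satisfy the same inequalities. In particular, Conjecture~\ref{Conj} is false.
\end{theorem}

The index $j=1$ has to be left out, because Macaulay's inequality $h_2\leq\binom{h_1+1}{2}$ gives $h_0h_2\leq h_1^2$ for every simple polytope. Real-rootedness was previously shown to fail for flag spheres by Gal \cite{Gal} and for descent polynomials of stack-sorting fibers by Defant \cite{DefantLC}. The latter polynomials remain log-concave.

\medskip

The other consequence of Conjecture~\ref{Conj} fares better. The \emph{wedge} of two posets is formed by identifying an element of one with an element of the other. Let $\mathcal C$ be the smallest class of posets that is closed under wedges and contains all connected series-parallel posets and all posets whose Hasse diagrams are cycles. Every poset whose Hasse diagram is a cactus is in $\mathcal C$.

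\begin{theorem}\label{ThmGamma}
If $P\in\mathcal C$ and $|P|\geq 2$, then $\A(P)$ is $\gamma$-positive.
\end{theorem}

Poset associahedra need not be flag, even within $\mathcal C$, so this is not a case of Gal's conjecture on flag spheres. We do not prove $\gamma$-positivity for all posets. In Section~\ref{Sec:Conclusion}, we reduce that problem to one explicit inequality.

\medskip

Our main formula has a parallel in \cite{Defant}, where a count of decreasing trees is read as a classical cumulant, that is, through the logarithm of something multiplicative. We attach to each rooted poset a matrix $\Theta$ that is multiplicative under wedges. The $h$-polynomial is recovered by substituting a multiple of $\log\Theta$ into the generating function for decreasing binary plane trees (Theorem~\ref{ThmCumulant}). This one identity produces unlabeled trees for chains and decreasing trees for claws. Its behavior under repeated wedges leads to Theorem~\ref{ThmMain}.

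We take a cue from the Tree Decomposition Lemma of \cite{Defant}, which cuts a tree into a sheltered part and an unsheltered part. We prove a counterpart in which a poset is cut into a tube and a quotient (Theorem~\ref{ThmDecomp}). The only outside results in the proofs of the stated inequalities and of Theorem~\ref{ThmGamma} are Galashin's construction and the Dehn--Sommerville relations.

\subsection{Outline}
Section~\ref{Sec:Background} reviews poset associahedra and records a formula for their $h$-polynomials. Section~\ref{Sec:Cumulant} contains the Rooted Cumulant Formula, which we apply in Section~\ref{Sec:Failure} to prove Theorem~\ref{ThmMain}. We prove the Poset Decomposition Lemma in Section~\ref{Sec:Decomp} and Theorem~\ref{ThmGamma} in Section~\ref{Sec:Gamma}. Section~\ref{Sec:Conclusion} lists open problems.

\subsection{Notation and Terminology}
\begin{itemize}
\item We write $[n]=\{1,\ldots,n\}$. All posets are finite, and subsets carry the induced order. A poset is \dfn{connected} if it is nonempty and its Hasse diagram is connected. A subset $\tau$ is \dfn{convex} if $v<z<w$ and $v,w\in\tau$ imply $z\in\tau$.
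\item We write $\bullet$ for the one-element poset, $Q_1\sqcup Q_2$ for a disjoint union, and $Q_1\oplus Q_2$ for an ordinal sum, in which all of $Q_1$ lies below all of $Q_2$. The \dfn{series-parallel} posets are those built from $\bullet$ by these two operations.
\item Throughout, $x$ and $y$ are variables and $u=y-x$. A bar denotes the involution that swaps $x$ and $y$.
\item A polynomial is \dfn{$\gamma$-positive} if it is a polynomial in $x+y$ and $xy$ with nonnegative coefficients. Sums and products of $\gamma$-positive polynomials are $\gamma$-positive.
\end{itemize}

\section{Tubes, Partitions, and Trees}\label{Sec:Background}

\subsection{Poset Associahedra}
A \dfn{tube} of a poset $P$ is a connected convex subset $\tau$. It is \dfn{proper} if $2\leq|\tau|<|P|$. For disjoint subsets $\tau$ and $\tau'$, write $\tau\to\tau'$ if some element of $\tau$ is less than some element of $\tau'$. A collection of subsets is \dfn{acyclic} if these arrows form no directed cycle. A \dfn{tubing} is an acyclic collection of proper tubes in which any two are nested or disjoint.

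\begin{theorem}[\cite{Galashin}]
If $P$ is connected and $|P|\geq 2$, then there is a simple polytope $\A(P)$ of dimension $|P|-2$ whose nonempty faces of codimension $i$ correspond to the tubings with $i$ tubes.
\end{theorem}

Let $d=|P|-2$, and let $f_i$ be the number of tubings with $i$ tubes. The \dfn{$h$-polynomial} $h_P$, the \dfn{$h$-vector}, and the \dfn{$\gamma$-vector} are defined by
\begin{equation}\label{EqH}
h_P=\sum_i f_i\,x^iu^{d-i}=\sum_i h_i\,x^iy^{d-i}=\sum_i\gamma_i\,(xy)^i(x+y)^{d-2i}.
\end{equation}
The last expansion exists because of the Dehn--Sommerville relations $\overline{h_P}=h_P$. Conjecture~\ref{Conj} refers to the roots of $h_P(x,1)$.

A \dfn{compatible partition} of a poset $Q$ is an acyclic set partition of $Q$ into connected blocks. Acyclicity forces the blocks to be convex, so they are tubes. For a connected poset $\tau$, put
\[a(\tau)=b(\tau)=u\quad\text{if }|\tau|=1,\qquad a(\tau)=ux\,h_\tau\ \text{ and }\ b(\tau)=uy\,h_\tau\quad\text{if }|\tau|\geq 2.\]
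For an arbitrary poset $Q$, let $b(Q)$ be the product of $b(\tau)$ over the connected components $\tau$ of $Q$. In particular, $b(\emptyset)=1$.

\begin{lemma}\label{LemFace}
For every poset $Q$, we have $\displaystyle b(Q)=\sum_\pi\prod_{\tau\in\pi}a(\tau)$, where $\pi$ ranges over the compatible partitions of $Q$.
\end{lemma}

\begin{proof}
Both sides are multiplicative over components, and they agree when $|Q|\leq 1$. Assume that $Q$ is connected and $|Q|\geq 2$.

Given a tubing $T$, let $\pi$ consist of the maximal tubes of $T$ together with a singleton for each uncovered element. A shortest directed cycle in $\pi$ cannot pass through a singleton. Indeed, $\tau\to\{v\}\to\tau'$ gives $\tau\to\tau'$ if $\tau\neq\tau'$, and it contradicts convexity if $\tau=\tau'$. Hence $\pi$ is a compatible partition other than $\{Q\}$. The remaining tubes of $T$ form a tubing of each nonsingleton block.

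Conversely, choose a compatible partition $\pi\neq\{Q\}$ and a tubing of each nonsingleton block. The nonsingleton blocks and the chosen tubes form a tubing of $Q$, since a directed cycle among them would project to a closed walk in $\pi$ and would therefore stay inside one block.

A tubing $T$ contributes $x^{|T|}u^{|Q|-|T|}$ to $u^2h_Q$. This weight factors over the blocks of $\pi$, and the factors belonging to a block $\tau$ sum to $a(\tau)$. The partitions other than $\{Q\}$ thus contribute $u^2h_Q$. Adding $a(Q)=ux\,h_Q$ gives $uy\,h_Q$.
\end{proof}

\subsection{Quotients and Wedges}
Let $\rho$ be a tube of $P$. The \dfn{quotient} $P/\rho$ is obtained by replacing $\rho$ with one element, also called $\rho$. For $v,w\notin\rho$, we declare $v<\rho$ if $v$ lies below an element of $\rho$, and $\rho<w$ if $w$ lies above an element of $\rho$. We declare $v<w$ if either $v<w$ in $P$ or $v<\rho<w$. This is a partial order because $\rho$ is convex.

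\begin{lemma}\label{LemQuot}
Let $\rho$ be a tube of $P$.
\begin{enumerate}
\item The map $\rho'\mapsto\rho'/\rho$ is a bijection from the tubes of $P$ that contain $\rho$ to the tubes of $P/\rho$ that contain the element $\rho$. Moreover, $(P/\rho)/(\rho'/\rho)=P/\rho'$.
\item The compatible partitions of $P$ with $\rho$ as a block correspond to the compatible partitions of $P/\rho$ with $\{\rho\}$ as a block. Every other block carries the same order in both posets.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho'\supseteq\rho$. An element outside $\rho'$ lies above (or below) an element of $\rho'$ in $P$ exactly when it lies above (or below) an element of the image of $\rho'$ in $P/\rho$. This shows that convexity is preserved in both directions, and it identifies the two quotients. Connectedness is preserved in both directions because $\rho$ is connected. This proves (1).

For (2), each new relation $v<w$ in $P/\rho$ factors through $\rho$. Passing to the quotient therefore does not affect acyclicity. A new relation inside another block $\tau$ would give a cycle $\tau\to\rho\to\tau$.
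\end{proof}

Suppose $P_1$ and $P_2$ are connected posets with exactly one common element $v$. Their \dfn{wedge} $P_1\vee P_2$ is their union, with the order generated by the two given orders. Its Hasse diagram is the union of theirs, and every relation between the two sides factors through $v$. This gives the following description.

\begin{lemma}\label{LemWedge}
The tubes of $P_1\vee P_2$ that contain $v$ are the wedges $\tau_1\vee\tau_2$, where $\tau_i$ is a tube of $P_i$ containing $v$. The corresponding quotient is $(P_1/\tau_1)\vee(P_2/\tau_2)$. The other tubes are the tubes of $P_1$ or of $P_2$ that avoid $v$, and contracting one of them affects only its own side of the wedge. \qed
\end{lemma}

A connected poset is a wedge of two smaller posets if and only if its Hasse diagram has a cut vertex.

\subsection{Decreasing Binary Plane Trees}
Consider the binary plane trees labeled bijectively by $[n]$ so that labels decrease away from the root. Let $A_n(x,y)$ count them with weight $x$ for each right edge and $y$ for each left edge. This is the homogeneous Eulerian polynomial. Put $\E(z)=\sum_{n\geq 1}A_n(x,y)z^n/n!$. Removing the root gives $\E'=(1+x\E)(1+y\E)$, and integration yields
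\begin{equation}\label{EqE}
(1+x\E(z))\,e^{uz}=1+y\E(z).
\end{equation}

\section{The Rooted Cumulant Formula}\label{Sec:Cumulant}

A \dfn{rooted poset} is a connected poset $P$ with a distinguished element $r$. A \dfn{root tube} is a tube containing $r$. If $\rho\subseteq\rho'$ are root tubes, we root $\rho'/\rho$ at $\rho$. Define
\[\theta(P)=\sum_\pi\ \prod_{\tau\in\pi,\ \tau\neq\{r\}}a(\tau),\]
where $\pi$ ranges over the compatible partitions of $P$ that have $\{r\}$ as a block.

We work with matrices over $\mathbb Q(x,y)$ that are indexed by root tubes and whose $(\rho,\rho')$ entry vanishes unless $\rho\subseteq\rho'$. For such a matrix $X$, we write $\langle X\rangle=X(\{r\},P)$. The two main examples are
\[\Theta(\rho,\rho')=\theta(\rho'/\rho)\quad\text{for }\rho\subseteq\rho',\qquad Y(\rho,\rho')=h_{\rho'/\rho}\quad\text{for }\rho\subsetneq\rho',\]
where the diagonal of $Y$ is zero. The diagonal entries of $\Theta$ equal $1$, so we can define the nilpotent matrix
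\[L=u^{-1}\log\Theta.\]
We call $L$ the \dfn{cumulant} of the rooted poset. Part (2) of the next theorem explains the name.

\begin{theorem}[Rooted Cumulant Formula]\label{ThmCumulant}
Let $P$ be a rooted poset.
\begin{enumerate}
\item We have
\begin{equation}\label{EqCayley}
(1+xY)\Theta=1+yY,
\end{equation}
and $Y=\E(L)$. Thus, if $|P|\geq 2$, then $\displaystyle h_P=\sum_{n\geq 1}A_n(x,y)\frac{\langle L^n\rangle}{n!}$.
\item Suppose $P=P_1\vee P_2$, where $P_1$ and $P_2$ meet at the root. Then $\Theta=\Theta_1\otimes\Theta_2$ and $L=L_1\otimes 1+1\otimes L_2$, where the subscript $i$ refers to $P_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Sort the partitions in Lemma~\ref{LemFace} by the block $\rho$ that contains $r$. By Lemma~\ref{LemQuot}(2),
\begin{equation}\label{EqRoot}
b(P)=\sum_{\rho\ni r}a(\rho)\,\theta(P/\rho).
\end{equation}
We have $a(\rho)=u\cdot(1+xY)(\{r\},\rho)$ and $b(P)=u\langle 1+yY\rangle$, so this is the $(\{r\},P)$ entry of \eqref{EqCayley}. By Lemma~\ref{LemQuot}(1), the $(\rho,\rho')$ entry is the same statement for the rooted poset $\rho'/\rho$.

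Equation \eqref{EqCayley} says that $Y(y-x\Theta)=\Theta-1$. It determines $Y$, because $y-x\Theta$ has diagonal entries $u$ and is therefore invertible. By \eqref{EqE}, the matrix $\E(L)$ solves the same equation. This proves (1).

For (2), Lemma~\ref{LemWedge} identifies root tubes of $P$ with pairs of root tubes, compatibly with quotients. It therefore suffices to show that $\theta(P_1\vee P_2)=\theta(P_1)\theta(P_2)$. If $\{r\}$ is a block, then every other block lies on one side of the wedge. An arrow between blocks on different sides can be routed through $\{r\}$. A directed cycle then breaks into closed walks, each of which stays on one side. Hence the partition is compatible if and only if its two restrictions are. The formula for $L$ follows because $\Theta_1\otimes 1$ and $1\otimes\Theta_2$ commute.
\end{proof}

The matrices $Y$ and $\Theta$ commute, and we will often use \eqref{EqCayley} in the forms
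\begin{equation}\label{EqForms}
(\Theta-1)(1+xY)=uY\qquad\text{and}\qquad(y-x\Theta)(1+xY)=u.
\end{equation}

\begin{example}[Claws]
A claw with $k$ leaves, rooted at its center, is a wedge of $k$ two-element chains. Each of these has $L=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. For the claw, $\langle L^n\rangle$ is therefore $k!$ if $n=k$ and $0$ otherwise. Its $h$-polynomial is $A_k(x,y)$, which counts decreasing binary plane trees.
\end{example}

\begin{example}[Chains]
Root the chain $C_{n+1}$ with $n+1$ elements at its top, and let $\mathcal N=\sum_{n\geq 1}h_{C_{n+1}}z^n$. Lemma~\ref{LemFace} gives $\theta(C_{n+1})=b(C_n)$, so $\sum_{n\geq 0}\theta(C_{n+1})z^n=1+uz(1+y\mathcal N)$. Now \eqref{EqCayley} simplifies to $\mathcal N=z(1+x\mathcal N)(1+y\mathcal N)$. This is the equation for unlabeled binary plane trees. Thus, both sides of the Narayana--Eulerian correspondence in \cite{Defant} are cases of Theorem~\ref{ThmCumulant}.
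\end{example}

\begin{corollary}[Addition Formula]\label{CorAdd}
Suppose $P=P_1\vee P_2$, where $P_1$ and $P_2$ meet at the root. Write $Y_1$ and $Y_2$ for the commuting matrices $Y_1\otimes 1$ and $1\otimes Y_2$. Then
\[Y=\bigl(Y_1+Y_2+(x+y)Y_1Y_2\bigr)\sum_{n\geq 0}(xy\,Y_1Y_2)^n.\]
In particular, if all entries of $Y_1$ and $Y_2$ are $\gamma$-positive, then so is $h_P$.
\end{corollary}

\begin{proof}
Write $\Theta_1$ and $\Theta_2$ for the analogous tensor extensions. By \eqref{EqCayley},
\begin{align}
(\Theta_1\Theta_2-1)(1+xY_1)(1+xY_2)&=u\bigl(Y_1+Y_2+(x+y)Y_1Y_2\bigr),\notag\\
(y-x\Theta_1\Theta_2)(1+xY_1)(1+xY_2)&=u(1-xy\,Y_1Y_2).\label{EqDen}
\end{align}
Since $\Theta=\Theta_1\Theta_2$ and $Y=(\Theta-1)(y-x\Theta)^{-1}$, the formula follows by division.
\end{proof}

Let $P^{\vee k}$ be the wedge of $k$ copies of $P$ at their roots.

\begin{corollary}[Power Formula]\label{CorPower}
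Let $P$ be a rooted poset with $|P|\geq 2$, and set $y=1$. As power series in $x$,
\[h_{P^{\vee k}}(x,1)=(1-x)\sum_{m\geq 1}x^{m-1}\langle\Theta^m\rangle^k,\]
where $\Theta$ is the matrix of $P$.
\end{corollary}

\begin{proof}
The entries of $\Theta$ are polynomials, so \eqref{EqForms} gives $1+xY=(1-x)\sum_{m\geq 0}x^m\Theta^m$ for every rooted poset. Apply this to $P^{\vee k}$, whose matrix is $\Theta^{\otimes k}$, and take the corner entry.
\end{proof}

\begin{remark}
Corollary~\ref{CorAdd} is the addition law for $\E$, which is the formal group law of Hirzebruch's $\chi_y$-genus. Buchstaber \cite{Buchstaber} related this series to permutohedra. Formally, \eqref{EqCayley} resembles the relation between a kernel and its Chow function in \cite{FMV}.
\end{remark}

\section{The Failure of Log-Concavity}\label{Sec:Failure}

\subsection{Large Wedges}
For a rooted poset $P$, let $Z_P(m)$ be the number of sequences $\rho_1\subseteq\cdots\subseteq\rho_m=P$ of root tubes. We have $Z_P(1)=1$. If $|P|\geq 2$, then $Z_P$ is strictly increasing, since prepending $\{r\}$ is an injection that misses the constant sequence. By Lemma~\ref{LemWedge}, $Z$ is multiplicative under wedges at the root.

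\begin{lemma}\label{LemAsymp}
Fix $j\geq 0$ and a rooted poset $P$ with $|P|\geq 2$. As $k\to\infty$, each of the entries $h_j$, $\gamma_j$, and $f_j$ of $\A(P^{\vee k})$ is asymptotic to $Z_P(j+1)^k$.
\end{lemma}

\begin{proof}
The case $j=0$ is trivial, so let $j\geq 1$. At $(x,y)=(0,1)$, only the partition into singletons contributes to $\theta$, and its weight is $1$. Hence, for $y=1$, the polynomial $\langle\Theta^m\rangle$ has constant term $Z_P(m)$. The coefficient of $x^i$ in its $k^\text{th}$ power is then $O(k^iZ_P(m)^k)$. Corollary~\ref{CorPower} gives
\[h_j=Z_P(j+1)^k+O\bigl(k^jZ_P(j)^k\bigr).\]
The dimension $d$ of $\A(P^{\vee k})$ is $O(k)$. By \eqref{EqH},
\[f_j=\sum_{i\leq j}\binom{d-i}{j-i}h_i\qquad\text{and}\qquad h_j=\sum_{i\leq j}\binom{d-2i}{j-i}\gamma_i.\]
By induction on $j$, the terms with $i<j$ are exponentially smaller than $Z_P(j+1)^k$.
\end{proof}

It remains to find rooted posets for which $Z_P$ has a prescribed shape.

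\subsection{Switches}
For $\ell\geq 1$, let $D_\ell$ be the poset with cover relations
\[v\lessdot r\lessdot w\qquad\text{and}\qquad v\lessdot e_1\lessdot\cdots\lessdot e_\ell\lessdot w.\]
Its Hasse diagram is a cycle. Given rooted posets $A$ and $B$, attach $A$ to $D_\ell$ by identifying its root with $v$, and attach $B$ by identifying its root with $w$. We call the result, rooted at $r$, the \dfn{switch} $S_\ell(A,B)$. If the Hasse diagrams of $A$ and $B$ are cacti, then so is that of the switch.

\begin{lemma}\label{LemSwitch}
We have
\[Z_{S_\ell(A,B)}(m)=\sum_{i,j=1}^m\binom{|i-j|+\ell}{\ell}Z_A(m-i+1)\,Z_B(m-j+1).\]
\end{lemma}

\begin{proof}
Consider a root tube of $D_\ell$. If it contains neither $v$ nor $w$, it is $\{r\}$. If it contains only $v$, it meets the chain $e_1<\cdots<e_\ell$ in an arbitrary initial segment. If it contains only $w$, it meets the chain in an arbitrary final segment. If it contains both, convexity forces it to be all of $D_\ell$.

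By Lemma~\ref{LemWedge}, a root tube of the switch consists of a root tube of $D_\ell$, a root tube of $A$ when $v$ is present, and a root tube of $B$ when $w$ is present.

In a sequence $\rho_1\subseteq\cdots\subseteq\rho_m$, let $\rho_i$ be the first tube containing $v$ and $\rho_j$ the first containing $w$. The intersections with $A$ can be chosen in $Z_A(m-i+1)$ ways, and those with $B$ in $Z_B(m-j+1)$ ways. Exactly $|i-j|$ of the tubes contain just one of $v$ and $w$. Their intersections with the chain have weakly increasing sizes in $\{0,\ldots,\ell\}$, which accounts for the binomial coefficient.
\end{proof}

For large $\ell$, the sum is dominated by the two terms with $|i-j|=m-1$. A switch thus adds $Z_A$ and $Z_B$, up to a common factor, and a sum of log-concave sequences need not be log-concave.

\begin{example}
Let $A$ be a chain with $10^5$ elements besides its root, rooted at an end. Let $B$ be a claw with $20$ leaves, rooted at its center. Put
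\[T(m)=Z_A(m)+Z_B(m)=\binom{m-1+10^5}{m-1}+m^{20}.\]
For $P=S_\ell(A,B)$ and $m\geq 2$, we have $Z_P(m)\sim T(m)\,\ell^{m-1}/(m-1)!$ as $\ell\to\infty$. Now
\[T(2)>1.1\cdot 10^6,\qquad T(3)<8.5\cdot 10^9,\qquad T(4)>1.6\cdot 10^{14},\]
so $2T(2)T(4)>3T(3)^2$. Hence $Z_P(2)Z_P(4)>Z_P(3)^2$ once $\ell$ is large. For such an $\ell$ and all large $k$, Lemma~\ref{LemAsymp} shows that $\A(P^{\vee k})$ has $h_1h_3>h_2^2$.
\end{example}

\subsection{Arbitrary Patterns}
Fix $n\geq 2$. Call a function $F:[n]\to\mathbb R$ \dfn{attainable} if there exist $c\in\mathbb R$ and rooted posets $P_1,P_2,\ldots$, each having at least two elements and a cactus as its Hasse diagram, such that
\begin{equation}\label{EqAttain}
\lim_{t\to\infty}\frac1t\log Z_{P_t}(m)=F(m)+c(m-1)\qquad\text{for all }m\in[n].
\end{equation}

\begin{lemma}\label{LemAttain}
For $K>0$ and $\beta\in\mathbb R$, the function $m\mapsto K\log m+\beta(m-1)$ is attainable. The pointwise maximum of two attainable functions is attainable.
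\end{lemma}

\begin{proof}
A claw with $\lceil Kt\rceil$ leaves has $Z(m)=m^{\lceil Kt\rceil}$. This proves the first statement, with $c=-\beta$.

A chain that is rooted at an end and has $q$ other elements has $Z(m)=\binom{m-1+q}{m-1}$. Wedging with such a chain for $q=\lceil e^{c't}\rceil$, where $c'\geq 0$, increases the constant $c$ in \eqref{EqAttain} by $c'$. We may therefore assume that two given attainable functions $F_1$ and $F_2$ are attained with the same $c$, say by $(A_t)$ and $(B_t)$.

Let $G_1(m)=F_1(m)+c(m-1)$ and $G_2(m)=F_2(m)+c(m-1)$. These functions are nonnegative and vanish at $m=1$. Choose $C>\max G_1+\max G_2$, and let $P_t=S_\ell(A_t,B_t)$ with $\ell=\lceil e^{Ct}\rceil$. By Lemma~\ref{LemSwitch},
\[\lim_{t\to\infty}\frac1t\log Z_{P_t}(m)=\max_{i,j\in[m]}\bigl(C|i-j|+G_1(m-i+1)+G_2(m-j+1)\bigr).\]
Our choice of $C$ forces $|i-j|=m-1$ at the maximum. The limit is therefore
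\[C(m-1)+\max(G_1(m),G_2(m))=\max(F_1(m),F_2(m))+(c+C)(m-1).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Let $n=N+2$. Choose $G:\{2,\ldots,n\}\to\mathbb R$ so that, for $2\leq j\leq N$, the second difference $G(j)-2G(j+1)+G(j+2)$ is $1$ if $j\in J$ and $-1$ otherwise. For $2\leq i\leq n$, define
\[\phi_i(m)=\frac{\log m-(m-1)/i}{\log i-(i-1)/i}.\]
The denominator is positive. As a function of a real variable $m>0$, the numerator is strictly concave and has its maximum at $m=i$. Thus $\phi_i(i)=1$, and $\phi_i(m)<1$ for $m\neq i$.

Choose $D$ so large that $D+G(i)>0$ and $(D+G(i))\phi_i(m)<D+G(m)$ for all distinct $i,m\in\{2,\ldots,n\}$. By Lemma~\ref{LemAttain}, the function
\[F(m)=\max_{2\leq i\leq n}\,(D+G(i))\,\phi_i(m)\]
is attainable, and $F(m)=D+G(m)$ for $2\leq m\leq n$.

Affine functions do not affect second differences. Taking $t$ large in \eqref{EqAttain}, we obtain a rooted poset $P$, with a cactus as its Hasse diagram, for which
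\[R_j=\frac{Z_P(j)Z_P(j+2)}{Z_P(j+1)^2}\]
exceeds $1$ for $j\in J$ and is less than $1$ for $j\in\{2,\ldots,N\}\setminus J$. By Lemma~\ref{LemAsymp}, the ratio $h_{j-1}h_{j+1}/h_j^2$ for $\A(P^{\vee k})$ is asymptotic to $R_j^k$, and so are the corresponding ratios for $\gamma$ and $f$. Hence $P^{\vee k}$ satisfies all of the required inequalities when $k$ is large.

A real-rooted polynomial with positive coefficients is log-concave by Newton's inequalities. Any nonempty $J$ therefore gives a counterexample to Conjecture~\ref{Conj}.
\end{proof}

\section{The Poset Decomposition Lemma}\label{Sec:Decomp}

For a nonempty poset $Q$, let
\[\eta(Q)=\frac{b(Q)+\overline{b(Q)}}{u^2}.\]
Then $\eta(\bullet)=0$, and $\eta(Q)=h_Q$ if $Q$ is connected and $|Q|\geq 2$. If $\tau$ and $\tau'$ are connected and have at least two elements each, then
\begin{equation}\label{EqEta}
\eta(\bullet\sqcup\bullet)=2,\qquad\eta(\bullet\sqcup\tau)=(x+y)h_\tau,\qquad\eta(\tau\sqcup\tau')=\bigl((x+y)^2-2xy\bigr)h_\tau h_{\tau'}.
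\end{equation}
An element of a poset is \dfn{extremal} if it is maximal or minimal. In the next theorem, $\rho\setminus r$ and $P/\rho$ play the roles of the sheltered and unsheltered parts in \cite{Defant}.

\begin{theorem}[Poset Decomposition Lemma]\label{ThmDecomp}
Let $P$ be a connected poset with $|P|\geq 3$, and let $r$ be an element such that $P\setminus r$ is connected. Then
\[h_P=(x+y)\,h_{P\setminus r}+xy\sum_\rho\eta(\rho\setminus r)\,h_{P/\rho},\]
where $\rho$ ranges over the proper tubes that have $r$ as an extremal element.
\end{theorem}

\begin{proof}
Call a rooted poset with at least two elements \emph{outer} if its root is extremal and \emph{inner} otherwise. In an inner poset, everything below the root lies below everything above it, so deleting the root leaves a connected poset with at least two elements.

We claim that every rooted poset $S$ with root $r$ and $|S|\geq 2$ satisfies
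\begin{equation}\label{EqDelete}
b(S\setminus r)=\theta(S)+\sum_{\rho\text{ inner}}a(\rho\setminus r)\,\theta(S/\rho),
\end{equation}
where $\rho$ ranges over root tubes. Expand the left side using Lemma~\ref{LemFace}. Say that a block \emph{straddles} $r$ if it has an element below $r$ and an element above $r$. A compatible partition of $S\setminus r$ has at most one such block, since two would form a directed cycle.

If there is none, then adding the block $\{r\}$ preserves acyclicity, because $\tau\to\{r\}\to\tau'$ implies $\tau\neq\tau'$ and $\tau\to\tau'$. These partitions contribute $\theta(S)$. If there is one, then adding $r$ to it creates no new arrows and produces an inner root block $\rho$. Both constructions are undone by deleting $r$, so Lemma~\ref{LemQuot}(2) gives \eqref{EqDelete}.

Now root $P$ at $r$, and define two matrices $U$ and $V$ with zero diagonal. For $\rho\subsetneq\rho'$, let $S^-$ be $\rho'/\rho$ with its root deleted. If $\rho'/\rho$ is outer, put $U(\rho,\rho')=b(S^-)/u$ and $V(\rho,\rho')=0$. If it is inner, put $U(\rho,\rho')=0$ and $V(\rho,\rho')=h_{S^-}$. Applied to all of the posets $\rho'/\rho$, equation \eqref{EqDelete} says that
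\[uU+uyV=\Theta-1+uxV\Theta.\]
Multiply on the right by $1+xY$ and use \eqref{EqForms}. Then apply the bar involution, which fixes $Y$ and $V$. We obtain
\[Y=uV+U(1+xY)\qquad\text{and}\qquad Y=-uV+\overline U(1+yY).\]
Subtracting $x$ times the second equation from $y$ times the first and dividing by $u$ gives
\[Y=(x+y)V+\frac{yU-x\overline U}{u}+xy\,\frac{U-\overline U}{u}\,Y.\]
We take the $(\{r\},P)$ entry. The first two terms contribute $(x+y)h_{P\setminus r}$. This is clear if $P$ is inner. If $P$ is outer, it follows from $\langle U\rangle=y\,h_{P\setminus r}$. The $(\{r\},\rho)$ entry of $(U-\overline U)/u$ is $\eta(\rho\setminus r)$ if $\rho$ is outer and $0$ otherwise, so the last term gives the desired sum.
\end{proof}

\begin{example}[Paths]
Suppose the Hasse diagram of $P$ is a path with $m\geq 3$ vertices, and let $r$ be one of its ends. The root tubes are the subpaths containing $r$, and their quotients are again paths. By induction, $h_P$ does not depend on the orientation of the path. Calling it $N_m$, we have $N_2=1$ and
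\begin{equation}\label{EqPath}
N_m=(x+y)N_{m-1}+xy\sum_{i=2}^{m-2}N_iN_{m-i}.
\end{equation}
In particular, each $N_m$ is $\gamma$-positive.
\end{example}

The last value in \eqref{EqEta} is not $\gamma$-positive, so Theorem~\ref{ThmDecomp} does not immediately give an induction. It helps to average over $r$. For a connected poset $\rho$ with $|\rho|\geq 2$, let
\[\Lambda(\rho)=\sum_{r\text{ extremal in }\rho}\eta(\rho\setminus r).\]

\begin{corollary}\label{CorAvg}
Suppose $P$ is connected, $|P|\geq 3$, and the Hasse diagram of $P$ has no cut vertex. Then
\[|P|\,h_P=(x+y)\sum_{r\in P}h_{P\setminus r}+xy\sum_{\rho\text{ proper}}\Lambda(\rho)\,h_{P/\rho}.\]
\end{corollary}

\begin{proof}
Each $P\setminus r$ is connected, so we can sum Theorem~\ref{ThmDecomp} over all $r$.
\end{proof}

\begin{lemma}\label{LemLambda}
If the Hasse diagram of $\rho$ is a path with $n\geq 2$ vertices, then $\Lambda(\rho)$ is $\gamma$-positive.
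\end{lemma}

\begin{proof}
If $n=2$, then $\Lambda(\rho)=0$. Let $n\geq 3$. The two ends of the path are extremal, and together they contribute $2N_{n-1}$. Deleting an interior extremal element leaves two paths. By \eqref{EqEta}, the only negative terms that arise are $-2xy\,N_iN_{n-1-i}$ with $2\leq i\leq n-3$, and each $i$ occurs at most once. By \eqref{EqPath} with $m=n-1$, the term $2N_{n-1}$ absorbs all of them.
\end{proof}

\section{$\gamma$-Positivity}\label{Sec:Gamma}

\subsection{Ordinal Sums}
Let $Q$ be a nonempty poset, not necessarily connected. Consider the matrices indexed by the order ideals of $Q$ that are given by
\[B_Q(I,I')=b(I'\setminus I)\quad\text{for }I\subseteq I',\qquad Y_Q=(B_Q-1)(y-xB_Q)^{-1}.\]
For these matrices, $\langle\,\cdot\,\rangle$ denotes the $(\emptyset,Q)$ entry.

Root $\bullet\oplus Q$ at its minimum. Its root tubes are the sets $\bullet\oplus I$ for order ideals $I$, and Lemma~\ref{LemFace} shows that its matrix $\Theta$ is $B_Q$. Similarly, the root tubes of $Q\oplus\bullet$, rooted at its maximum, correspond to the complements of order ideals, and its matrix $\Theta$ is the transpose of $B_Q$. It follows from \eqref{EqCayley} that
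\begin{equation}\label{EqYQ}
Y_Q(I,I')=h_{\bullet\oplus(I'\setminus I)}=h_{(I'\setminus I)\oplus\bullet}\qquad\text{for }I\subsetneq I'.
\end{equation}
The second equality is a case of the comparability invariance proved in \cite{NSComp}.

\begin{theorem}\label{ThmOrdinal}
For all nonempty posets $Q$, $Q_1$, and $Q_2$, we have
\begin{align}
h_{Q_1\oplus Q_2}&=\sum_{n\geq 1}(xy)^{n-1}\langle Y_{Q_1}^n\rangle\langle Y_{Q_2}^n\rangle,\label{EqOrd}\\
h_{\bullet\oplus Q\oplus\bullet}&=(x+y)\langle Y_Q\rangle+xy\,\langle Y_Q^2\rangle.\label{EqBounded}
\end{align}
\end{theorem}

\begin{proof}
We use matrices indexed by pairs $(F,I)$, where $F$ is an order filter of $Q_1$ and $I$ is an order ideal of $Q_2$. Let $\Theta_1,Y_1$ be the matrices of $Q_1\oplus\bullet$, acting on the first coordinate. Let $\Theta_2,Y_2$ be those of $\bullet\oplus Q_2$, acting on the second. Let $H$ have entry $h_{(F'\setminus F)\oplus(I'\setminus I)}$ in position $((F,I),(F',I'))$ when $F\subsetneq F'$ and $I\subsetneq I'$, and entry $0$ elsewhere.

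Let $S_1$ and $S_2$ be nonempty posets. In a compatible partition of $S_1\oplus S_2$, at most one block meets both summands, since two such blocks would form a directed cycle. If there is no such block, the partition is a pair of compatible partitions of $S_1$ and $S_2$. If there is one, it is the ordinal sum of a nonempty filter of $S_1$ and a nonempty ideal of $S_2$. The other blocks then form arbitrary compatible partitions of the two complements. Lemma~\ref{LemFace} therefore gives
\[uy\,H=(\Theta_1-1)(\Theta_2-1)+ux\,H\Theta_1\Theta_2.\]
Multiply by $(1+xY_1)(1+xY_2)$ and use \eqref{EqForms} and \eqref{EqDen} to get $H(1-xy\,Y_1Y_2)=Y_1Y_2$. The corner entry of $H=\sum_{n\geq 1}(xy)^{n-1}Y_1^nY_2^n$ is \eqref{EqOrd}.

Next, root $P=\bullet\oplus Q\oplus\bullet$ at its maximum. The root tubes other than $P$ are the sets $\rho=(Q\setminus I)\oplus\bullet$ for order ideals $I$ of $Q$. By \eqref{EqYQ} and Lemma~\ref{LemFace},
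\[a(\rho)=u\cdot(1+xY_Q)(I,Q)\qquad\text{and}\qquad\theta(P/\rho)=b(\bullet\oplus I)=u\cdot(1+yY_Q)(\emptyset,I).\]
Equation \eqref{EqRoot} becomes $uy\,h_P=ux\,h_P+u^2\langle(1+yY_Q)(1+xY_Q)\rangle$, which is \eqref{EqBounded}.
\end{proof}

\subsection{Series-Parallel Posets and Cycles}
The class $\mathcal C$ has the closure properties that an induction requires.

\begin{lemma}\label{LemClosed}
If $P\in\mathcal C$ and $\rho$ is a tube of $P$, then $\rho$ and $P/\rho$ are in $\mathcal C$.
\end{lemma}

\begin{proof}
By Lemma~\ref{LemWedge} and induction, we only need to consider cycles and series-parallel posets. If the Hasse diagram of $P$ is a cycle, then the Hasse diagrams of $\rho$ and $P/\rho$ are paths or cycles. Paths with at least one edge are iterated wedges of two-element chains, so these posets are in $\mathcal C$.

Nonempty subposets of series-parallel posets are series-parallel. We show by induction that $Q/\rho$ is series-parallel whenever $Q$ is, whether or not $Q$ is connected. Write $Q=Q_1\sqcup Q_2$ or $Q=Q_1\oplus Q_2$. If $\rho$ lies in one part, the contraction takes place within that part. Otherwise, $Q=Q_1\oplus Q_2$ and $Q/\rho=(Q_1\setminus\rho)\oplus\bullet\oplus(Q_2\setminus\rho)$.
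\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmGamma}]
We induct on $|P|$. If $|P|=2$, then $h_P=1$. Let $|P|\geq 3$. If the Hasse diagram has a cut vertex, write $P=P_1\vee P_2$, where $P_1$ and $P_2$ are proper tubes that meet at that vertex. By Lemma~\ref{LemClosed} and induction, the entries of $Y_1$ and $Y_2$ are $\gamma$-positive, so Corollary~\ref{CorAdd} applies. We may thus assume that there is no cut vertex, which leaves two cases.

\smallskip
\noindent{\bf Case 1.} The Hasse diagram of $P$ is a cycle. The Hasse diagram of each $P\setminus r$ and each $P/\rho$ is a path or a cycle, so the $h$-polynomials on the right side of Corollary~\ref{CorAvg} are $\gamma$-positive by induction. Each proper tube is a path, so the coefficients $\Lambda(\rho)$ are $\gamma$-positive by Lemma~\ref{LemLambda}.

\smallskip
\noindent{\bf Case 2.} The poset $P$ is series-parallel. Suppose first that $P=Q_1\oplus Q_2$ with $|Q_1|,|Q_2|\geq 2$. By \eqref{EqYQ}, the nonzero entries of $Y_{Q_1}$ and $Y_{Q_2}$ are $h$-polynomials of connected series-parallel posets smaller than $P$. Hence \eqref{EqOrd} is $\gamma$-positive.

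Suppose there is no such splitting. Write $P$ as an ordinal sum of $m\geq 2$ posets, each of which is a single element or is disconnected. If $m=2$, then one summand is a single element and the other is disconnected, so there is a cut vertex. Thus $m\geq 3$, and the first and last summands must be single elements. Now $P=\bullet\oplus Q\oplus\bullet$, and \eqref{EqBounded} is $\gamma$-positive by \eqref{EqYQ} and induction.
\end{proof}

\begin{example}[Crowns]
Let $P$ be the six-element poset whose Hasse diagram is a hexagon and whose elements are all extremal. Three disjoint cover relations give three tubes that form a directed cycle, although any two of them form a tubing. Thus $\A(P)$ is not flag. There are six tubes of each of the sizes $3$, $4$, and $5$, and their values of $\Lambda$ are $4$, $4(x+y)$, and $5(x+y)^2$. Their quotients have $h$-polynomials $(x+y)^2+4xy$, $x+y$, and $1$. Corollary~\ref{CorAvg} gives
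\[h_P=(x+y)^4+16xy(x+y)^2+16(xy)^2.\]
\end{example}

\section{Concluding Remarks and Open Problems}\label{Sec:Conclusion}

Theorem~\ref{ThmMain} rules out real-rootedness and log-concavity, but whether every poset associahedron is $\gamma$-positive remains open. Our methods reduce this to a statement about $\Lambda$.

\begin{proposition}
If $\Lambda(\rho)$ is $\gamma$-positive for every connected poset $\rho$ with $|\rho|\geq 2$, then every poset associahedron is $\gamma$-positive.
\end{proposition}

\begin{proof}
Induct on $|P|$. Use Corollary~\ref{CorAdd} if the Hasse diagram has a cut vertex, and use Corollary~\ref{CorAvg} if it does not.
\end{proof}

\begin{question}
Is $\Lambda(\rho)$ always $\gamma$-positive?
\end{question}

The inequality can be tight. The top $\gamma$-coefficient of $\Lambda(\rho)$ vanishes for the zigzag poset with five elements and for the claw with four leaves.

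Cycles are essential to our counterexamples. If the Hasse diagram of $P$ is a tree, then $Z_P$ is the order polynomial of a rooted forest, and the values of an order polynomial form a log-concave sequence \cite{Brenti}. Our examples are also not series-parallel. This leaves room for a restricted form of Conjecture~\ref{Conj}.

\begin{question}
Is $h_P(x,1)$ real-rooted when the Hasse diagram of $P$ is a tree? Is it real-rooted when $P$ is series-parallel?
\end{question}

Finally, the posets in Section~\ref{Sec:Failure} are very large, and we have made no attempt to shrink them.

\begin{question}
What is the smallest connected poset whose $h$-polynomial has a nonreal root?
\end{question}

\end{document}
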